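# A short proof of the Orelowitz–Yu product rule for Lascoux polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orelowitz and Yu expanded the product of a Lascoux polynomial and a stable Grothendieck polynomial as a sum of Lascoux polynomials indexed by increasing tableaux. We give a short proof of their theorem that uses no insertion algorithm and no tableau formula for Lascoux polynomials. The tableaux are generated one letter at a time by a single divided difference identity. Their left keys are then identified by a minimum-cut formula. The same argument proves the Grothendieck-to-Lascoux expansion of Shimozono and Yu.

## 1. The theorem

### 1.1 Definitions

Fix $n\ge1$ and put $[n]=\{1,\dots,n\}$. A *composition* is an element of $\mathbb Z_{\ge0}^n$. The transposition $s_i$ swaps parts $i$ and $i+1$ of a composition, and swaps $x_i$ and $x_{i+1}$ in a polynomial.

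**Lascoux polynomials.** Put
$$\partial_i f=\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi_if=\partial_i\big(x_i(1+\beta x_{i+1})f\big).$$
The *Lascoux polynomial* $\mathfrak L_\gamma$ is $x^\gamma$ if $\gamma$ is weakly decreasing, and is $\pi_i\mathfrak L_{s_i\gamma}$ if $\gamma_i<\gamma_{i+1}$. This is the original definition [L]. Orelowitz and Yu work instead with a tableau formula for the same polynomials ([BSW], [SY, Theorem 1.1]), which we never use.

**Stable Grothendieck polynomials.** A word in the positive integers is a *Hecke word* for a permutation $w$ if it can be turned into a reduced word for $w$ by the braid relations, the commutation relations, and $aa\equiv a$. Following the conventions of [OY],
$$G_w=G_w^{(\beta)}(x_1,\dots,x_n)=\sum\beta^{\,l-\ell(w)}x_{i_1}\cdots x_{i_l}.\tag{1}$$
The sum is over Hecke words $a_1\cdots a_l$ for $w^{-1}$ and sequences $1\le i_1\le\dots\le i_l\le n$ such that $a_k>a_{k+1}$ whenever $i_k=i_{k+1}$.

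**Tableaux.** An *increasing tableau* $T$ fills a skew Young diagram $\mu/\lambda$ with positive integers that increase strictly along rows and down columns. It is *straight* if $\lambda$ is empty. Write $|T|$ for its number of cells and $T_c$ for the set of numbers in column $c$. The word $\operatorname{word}(T)$ reads the columns from left to right, each from bottom to top.

A *key* is a finite sequence of finite sets of positive integers $K_1\supseteq K_2\supseteq\cdots$, regarded as columns. Its weight $\operatorname{wt}(K)$ records how many columns contain each number. The unique key of weight $\gamma$ is $\operatorname{key}(\gamma)$, whose $j$th column is $\{i:\gamma_i\ge j\}$.

For a set $X$ of at most $n$ positive integers, $\operatorname{cap}_nX$ replaces the elements greater than $n$ by equally many of the largest elements of $[n]\setminus X$. We apply $\operatorname{cap}_n$ column by column.

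**Left keys** [TY, RY]. A *reverse slide* of an increasing tableau puts $\bullet$ in some addable outer corners, performs an *$m$-switch* for each $m$ from the largest entry down to $1$, and erases the bullets. The $m$-switch simultaneously turns every $m$ adjacent to a $\bullet$ into $\bullet$, and every $\bullet$ adjacent to an $m$ into $m$. Just before the $m$-switch, rows and columns increase strictly in the order $\cdots<m<\bullet<m+1<\cdots$.

Let $P$ be a straight increasing tableau. Place its first $j$ columns in the smallest rectangle containing them, and apply reverse slides until the cells are justified to the southeast corner. The leftmost nonempty column of the result is column $j$ of the *left key* $K_-(P)$. If $P_j=\emptyset$, set $K_-(P)_j=\emptyset$. The usual convention is to slide into the leftmost available corner each time, but our argument works for every choice.

### 1.2 Statement and previous work

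**Theorem 1** (Orelowitz–Yu [OY, Theorem 1.3]). *Let $\alpha$ be a composition and $S$ a straight increasing tableau with $\operatorname{wt}(K_-(S))=\alpha$. Let $N$ exceed $n$ and all entries of $S$, and let $w$ be a permutation fixing $1,\dots,N$. Then*
$$\mathfrak L_\alpha\,G_w=\sum_P\beta^{\,|P|-\ell(w)-|\alpha|}\,\mathfrak L_{\operatorname{wt}(\operatorname{cap}_nK_-(P))}.$$
*The sum is over the straight increasing tableaux $P$ with at most $n$ rows such that*

- *deleting the entries greater than $N$ from $P$ leaves $S$, and*
- *deleting the letters less than $N$ from $\operatorname{word}(P)$ leaves a Hecke word for $w$.*

This refines Buch's K-theoretic Littlewood–Richardson rule [B]. It also extends the key expansion of a key polynomial times a Schur polynomial, due to Haglund, Luoto, Mason and van Willigenburg [HLMW]. It is the key ingredient in a Lascoux positivity theorem of Setiabrata and St. Dizier [SS].

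The only earlier proof I know is that of [OY]. It relies on the set-valued tableau formula of [BSW], the row insertion bijection of [HSY], and lemmas from [SY] on left keys of set-valued tableaux. Three further sections of [OY] determine how the left key changes under that insertion.

### 1.3 What is new

The contribution of this paper is a proof that needs none of those ingredients. It assumes only the braid relations for the $\pi_i$, the standard basis of the Hecke algebra, and the fact that reverse slides are well defined.

For a set $C$ of positive integers, define an operator $U_C$ on compositions:

> $U_C\gamma$ is obtained from $\gamma$ by adding $1$, simultaneously for all $c\in C$, to the last part equal to $c-1$, if there is one.

For an increasing tableau $T$ with entries in $[M]$, let $C_a$ be the set of columns containing $a$, and put
$$\alpha*T=U_{C_M}\cdots U_{C_2}U_{C_1}\alpha.$$
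For example, suppose that $T$ consists of a $6$ in each of columns $1,2,3$ and a $7$ in each of columns $2,4$. Then $(1,0,2)\mapsto(2,1,3)\mapsto(2,2,4)=(1,0,2)*T$. This matches the third tableau in [OY, Example 1.1].

We split Theorem 1 into two independent statements. The first does not mention left keys, and the second does not mention polynomials.

**Theorem 2.** *Let $\lambda$ be the weakly decreasing rearrangement of $\alpha$. For every permutation $w$,*
$$\mathfrak L_\alpha\,G_w=\sum_T\beta^{\,|T|-\ell(w)}\,\mathfrak L_{\alpha*T}.$$
*The sum is over the increasing tableaux $T$ of shapes $\mu/\lambda$, with $\mu$ having at most $n$ rows, such that $\operatorname{word}(T)$ is a Hecke word for $w$.*

**Proposition 3.** *Let $P$ be a straight increasing tableau.*

*(a) $K_-(P)$ is a key of the same shape as $P$.*

*(b) Suppose that $P$ has at most $n$ rows and entries at most $m$, where $m\ge n$. Let $C$ be the set of columns containing $m$, and let $P^-$ be $P$ with every $m$ deleted. If $\operatorname{cap}_nK_-(P^-)=\operatorname{key}(\gamma)$, then $\operatorname{cap}_nK_-(P)=\operatorname{key}(U_C\gamma)$.*

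Part (a) is known [RY], and we reprove it along the way.

**Proof of Theorem 1 from these statements.** By (a), $K_-(S)=\operatorname{key}(\alpha)$ and $S$ has shape $\lambda$. Hecke words for $w$ use only letters greater than $N$. So the tableaux $P$ of Theorem 1 are exactly the unions $S\cup T$ with $T$ as in Theorem 2, and $|T|=|P|-|\alpha|$. Starting from $\operatorname{cap}_nK_-(S)=\operatorname{key}(\alpha)$, apply (b) for $m=N+1,N+2,\dots$ in turn. This gives $\operatorname{cap}_nK_-(P)=\operatorname{key}(\alpha*T)$, so the two sums agree term by term. ∎

## 2. Proof of Theorem 2

### 2.1 Sorting operators

The operator $\pi_i$ fixes $1$ and commutes with multiplication by anything symmetric in $x_i,x_{i+1}$. Its values are symmetric in $x_i,x_{i+1}$, so $\pi_i^2=\pi_i$.

Let $\sigma_i$ sort parts $i$ and $i+1$ of a composition into weakly increasing order. We recall the standard rule
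$$\pi_i\mathfrak L_\gamma=\mathfrak L_{\sigma_i\gamma}.\tag{2}$$
If $\gamma_i\ne\gamma_{i+1}$, this follows from the definition and $\pi_i^2=\pi_i$. If $\gamma_i=\gamma_{i+1}$, write $\gamma=v\nu$ with $\nu$ weakly decreasing and $v$ a shortest permutation. Then $s_iv=vs_k$ is longer than $v$, for some $k$ with $\nu_k=\nu_{k+1}$. The braid relations give $\pi_i\pi_vx^\nu=\pi_v\pi_kx^\nu=\pi_vx^\nu$, as required.

For a word $\mathbf i=i_1\cdots i_r$ in $[n-1]$, write $\pi_{\mathbf i}=\pi_{i_1}\cdots\pi_{i_r}$ and $\sigma_{\mathbf i}=\sigma_{i_1}\cdots\sigma_{i_r}$.

**Lemma 4.** $\sigma_iU_C=U_C\sigma_i$.

*Proof.* If $\gamma_i=\gamma_{i+1}$, then $U_C$ does not raise part $i$, so both sides send $\gamma$ to $U_C\gamma$.

If $\gamma_i\ne\gamma_{i+1}$, swapping these two parts preserves the order among equal parts, so $U_Cs_i\gamma=s_iU_C\gamma$. Also, the smaller of the two parts remains weakly smaller after $U_C$ is applied. Sorting before or after $U_C$ therefore gives the same result. ∎

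### 2.2 An identity in the Hecke algebra

Choose $M$ so that $w$ permutes $[M+1]$ and fixes all larger integers. Let $\mathcal H$ be the $\mathbb Z[\beta]$-algebra generated by $h_1,\dots,h_M$, with relations
$$h_a^2=\beta h_a,\qquad h_ah_{a+1}h_a=h_{a+1}h_ah_{a+1},\qquad h_ah_b=h_bh_a\quad(|a-b|\ge2).$$
It has a basis $\{h_v\}$ indexed by the permutations of $[M+1]$. If $a_1\cdots a_l$ is a Hecke word for $v$, then $h_{a_1}\cdots h_{a_l}=\beta^{\,l-\ell(v)}h_v$. The variables $x_i$ commute with $\mathcal H$, and $\pi_i$ acts on the coefficient of each $h_v$.

Following Fomin and Kirillov [FK], put
$$A_a(x)=(1+xh_a)(1+xh_{a+1})\cdots(1+xh_M),\qquad A_{M+1}(x)=1,$$
$$\mathbf G=A_1(x_n)\cdots A_1(x_2)A_1(x_1).$$
Reversing the words in (1) shows that $G_w$ is the coefficient of $h_w$ in $\mathbf G$.

**Lemma 5.** *For $1\le a\le M$, the product $A_a(x_{i+1})A_a(x_i)$ is symmetric in $x_i,x_{i+1}$, and*
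$$\pi_i\big(A_{a+1}(x_{i+1})A_a(x_i)\big)=A_a(x_{i+1})A_a(x_i).\tag{3}$$
*In particular, $\mathbf G$ is symmetric in $x_1,\dots,x_n$.*

The symmetry and its Yang–Baxter proof are from [FK]. Identity (3) is a form of the familiar principle that $\pi_i$ raises a flag; compare [RS] and [SY, §1].

*Proof.* Write $x=x_i$, $y=x_{i+1}$ and $g_b(u)=1+uh_b$. Put $z=(x-y)/(1+\beta y)$, so that $x=y+z+\beta yz$. Expanding both sides gives
$$g_b(y)g_b(z)=g_b(x),\qquad g_{b+1}(y)g_b(x)\,g_{b+1}(z)=g_b(z)\,g_{b+1}(x)g_b(y).$$
Since distant generators commute,
$$A_a(y)A_a(x)=g_a(y)\,\big[g_{a+1}(y)g_a(x)\big]\cdots\big[g_M(y)g_{M-1}(x)\big]\,g_M(x).$$
Split the last factor as $g_M(z)g_M(y)$, and move the $z$-factor left through the brackets. This exchanges $x$ and $y$ in each bracket. At the left end, $g_a(y)g_a(z)=g_a(x)$. The result is $A_a(x)A_a(y)$, which proves the symmetry.

Call this symmetric product $F$. Since $(1+\beta y-yh_a)(1+yh_a)=1+\beta y$, we have
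$$x(1+\beta y)A_{a+1}(y)A_a(x)=xF+xy(\beta-h_a)F.$$
The last term is symmetric, so $\partial_i$ sends the right side to $F$. ∎

### 2.3 Adding one letter

For $1\le a\le M+1$, let $\mathcal T_a$ be the set of increasing tableaux with entries less than $a$ and shape $\mu/\lambda$, where $\mu$ is any partition with at most $n$ rows that contains $\lambda$. We regard the outer shape $\mu=\mu(T)$ as a composition.

Let $h(T)$ be the product of the generators along $\operatorname{word}(T)$. Let $r_i(T)$ be their product along row $i$, from left to right. Then
$$h(T)=r_n(T)\cdots r_1(T).\tag{4}$$
Indeed, the two sides order a pair of cells differently only when one cell is strictly northwest of the other. The entries of such cells differ by at least $2$, so their generators commute.

For $T\in\mathcal T_a$, define
$$F_a(T)=x^{\mu(T)}\;r_n(T)A_a(x_n)\;\cdots\;r_2(T)A_a(x_2)\;r_1(T)A_a(x_1).$$
The two extreme cases are $F_1(\emptyset)=x^\lambda\mathbf G$ and, by (4), $F_{M+1}(T)=x^{\mu(T)}h(T)$. The next lemma passes from one to the other and is the main step of the proof.

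**Lemma 6.** *Let $a\le M$ and let $T\in\mathcal T_a$ have outer shape $\mu$. Let the word $\mathbf j$ list $J=\{i\in[n-1]:\mu_i=\mu_{i+1}\}$ in decreasing order. Then*
$$F_a(T)=\pi_{\mathbf j}\sum_{T'}F_{a+1}(T'),\tag{5}$$
*where $T'\in\mathcal T_{a+1}$ runs over the tableaux obtained from $T$ by adding zero or more entries $a$. If these entries lie in the set of columns $C$, then*
$$\sigma_{\mathbf j}\,\mu(T')=U_C\,\mu.\tag{6}$$

*Proof.* Divide the $n$ rows into maximal blocks on which $\mu_i$ is constant. The tableaux $T'$ arise by appending $a$ to the first row of each block in an arbitrary set of blocks. Now $A_a(x_i)=(1+x_ih_a)A_{a+1}(x_i)$. Hence $\sum_{T'}F_{a+1}(T')$ is the product defining $F_a(T)$, except that $A_{a+1}(x_{i+1})$ stands in place of $A_a(x_{i+1})$ for every $i\in J$.

Apply the operators $\pi_i$ for $i\in J$, smallest index first. We claim that $\pi_i$ changes the factor $A_{a+1}(x_{i+1})$ to $A_a(x_{i+1})$ and leaves the others unchanged.

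When $\pi_i$ is applied, row $i$ carries the factor $A_a(x_i)$, either because it is first in its block or because of the preceding step. The monomial $x^\mu$ is symmetric in $x_i,x_{i+1}$, and these variables otherwise occur only in
$$A_{a+1}(x_{i+1})\;r_i(T)\;A_a(x_i).$$
Since $\mu_i=\mu_{i+1}$, every entry in row $i$ of $T$ has an entry of $T$ below it, and is therefore at most $a-2$. Thus $r_i(T)$ commutes with $h_a,\dots,h_M$, and the claim follows from (3). This proves (5).

Finally, $\mu(T')$ is obtained from $\mu$ by raising the first part equal to $c-1$, for each $c\in C$. The operator $\sigma_{\mathbf j}$ carries each raised part to the end of its block. This proves (6). ∎

### 2.4 The induction

We show that for each $a\in[M+1]$ there are words $\mathbf i(T)$, for $T\in\mathcal T_a$, such that
$$\mathfrak L_\alpha\mathbf G=\sum_{T\in\mathcal T_a}\pi_{\mathbf i(T)}F_a(T)\qquad\text{and}\qquad\sigma_{\mathbf i(T)}\,\mu(T)=\alpha*T.\tag{7}$$

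For $a=1$ the only tableau is the empty one. Choose $\mathbf i$ with $\sigma_{\mathbf i}\lambda=\alpha$. Then $\pi_{\mathbf i}(x^\lambda\mathbf G)=\mathfrak L_\alpha\mathbf G$, by (2) and the symmetry of $\mathbf G$.

To pass from $a$ to $a+1$, substitute (5) into (7) and assign to $T'$ the word $\mathbf i(T)\mathbf j$. Each $T'\in\mathcal T_{a+1}$ arises from exactly one $T$. By (6) and Lemma 4,
$$\sigma_{\mathbf i(T)}\sigma_{\mathbf j}\,\mu(T')=\sigma_{\mathbf i(T)}U_C\,\mu(T)=U_C(\alpha*T)=\alpha*T'.$$
This completes the induction.

At $a=M+1$, equations (7) and (2) give
$$\mathfrak L_\alpha\mathbf G=\sum_{T\in\mathcal T_{M+1}}\pi_{\mathbf i(T)}\big(x^{\mu(T)}\big)\,h(T)=\sum_{T\in\mathcal T_{M+1}}\mathfrak L_{\alpha*T}\,h(T).$$
Taking the coefficient of $h_w$ proves Theorem 2. ∎

## 3. Proof of Proposition 3

As in [OY, §5], we compute the left key through a quantity that each switch preserves. Ours is a minimum over cuts, for which the invariance follows from a single exchange argument.

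Fix $t\ge1$ and put
$$k_j(P)=\big|K_-(P)_j\cap[t,\infty)\big|.$$
For $j,b\ge1$, a *$(j,b)$-cut* is a sequence of integers $z_1<\dots<z_j=b$, together with $z_0=-\infty$. Given sets $T_1,\dots,T_j$, the cut *catches* an element $e\in T_c$ if
$$e\ge t\qquad\text{and}\qquad z_{c-1}<e<z_c.$$
Its *cost* is the number of elements caught, summed over the $j$ sets.

**Lemma 7.** *Let $P$ be a straight increasing tableau with entries less than $b$. Then $k_j(P)$ is the minimum cost of a $(j,b)$-cut for $P_1,\dots,P_j$. Moreover, $|K_-(P)_j|=|P_j|$.*

*Proof.* For a filling $T$, let $d(T)$ be the minimum cost for $T_1,\dots,T_j$, with bullets ignored. A cut with $z_{j-1}\le0$ catches entries only in column $j$. This settles the case $P_j=\emptyset$. Otherwise, discard the columns to the right of column $j$, and let $Q$ be the southeast-justified tableau that defines $K_-(P)_j$.

*Step 1: $d(P)=d(Q)$.* An $m$-switch changes the sets $T_c$ only by adding or removing $m$, so we may assume $m\ge t$.

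Suppose column $c$ gains $m$. Before the switch it contains no $m$, and it has a bullet with an $m$ immediately to its left. The numbers less than $m$ in column $c-1$ lie above that $m$. Since the shape is skew, they have right neighbours, and these lie above the bullet. Therefore:

> (G) $c>1$, and each number less than $m$ in column $c-1$ has a number less than $m$ immediately to its right.

Suppose column $c$ loses $m$. Before the switch it contains no bullet, since a bullet would lie directly below the $m$ and would become $m$. So its $m$ has a bullet immediately to the right. The numbers greater than $m$ in column $c+1$ lie below that bullet, and their left neighbours lie below the $m$. Therefore:

> (L) $c<j$, and each number greater than $m$ in column $c+1$ has a number greater than $m$ immediately to its left.

Now take any cut with $z_{c-1}<m<z_c$.

- Under (G), raise $z_{c-1}$ to $m$. Each newly caught number lies in column $c-1$ and in $[z_{c-1},m)$. Its right neighbour was caught and no longer is.
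- Under (L), lower $z_c$ to $m$. Each newly caught number lies in column $c+1$ and in $(m,z_c]$. Its left neighbour was caught and no longer is.

In both cases the cost does not increase, whichever columns contain $m$. So the minimum can be taken over cuts with $m\notin(z_{c-1},z_c)$, and it does not depend on whether $m\in T_c$. Updating the sets $T_c$ one at a time shows that the switch preserves $d$.

*Step 2: evaluation.* Consider a row $e_1<\dots<e_j$ that occupies all $j$ columns and has $e_1\ge t$. Every cut catches one of its entries. To see this, take the least $c$ with $e_c<z_c$, which exists because $e_j<b$. Then either $c=1$ or $e_c>e_{c-1}\ge z_{c-1}$.

Every entry in column $1$ of $Q$ begins a row that occupies all $j$ columns. On the other hand, the cut $z_c=b-j+c$ catches entries only in column $1$. Hence
$$d(Q)=\big|Q_1\cap[t,\infty)\big|.$$

Similarly, $P$ has $|P_j|$ rows that occupy all $j$ columns. Together with a cut having $z_{j-1}\le0$, this shows that $d(P)=|P_j|$ when $t=1$. Step 1 with $t=1$ now gives $|Q_1|=|P_j|>0$. Thus $Q_1=K_-(P)_j$, and both assertions follow. ∎

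**Proof of Proposition 3(b).** Fix $t\in[n]$, so that $t\le m$. Put $k_0=\infty$. Let $\varepsilon_j=1$ if $j\in C$, and $\varepsilon_j=0$ otherwise. There are two kinds of $(j,m+1)$-cut for $P$.

- If $z_{j-1}<m$, lowering $z_j$ to $m$ gives an arbitrary $(j,m)$-cut for $P^-$, whose cost is smaller by $\varepsilon_j$.
- If $z_{j-1}=m$, which requires $j\ge2$, deleting $z_j$ gives an arbitrary $(j-1,m)$-cut for $P^-$ with the same cost.

Lemma 7 therefore gives, for all $j\ge1$,
$$k_j(P)=\min\big(k_j(P^-)+\varepsilon_j,\ k_{j-1}(P^-)\big).\tag{8}$$
Taking the minimum of each side with $n-t+1$ shows that $\bar k_j=\min(k_j,\,n-t+1)$ satisfies the same recursion.

The operator $\operatorname{cap}_n$ fills the vacancies in $[n]$ from the top down. So for $j\ge1$, the number $\bar k_j$ counts the elements of $[t,n]$ in column $j$ of the capped left key. By hypothesis,
$$\bar k_j(P^-)=\#\{i\in[t,n]:\gamma_i\ge j\},$$
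and this also holds for $j=0$.

The recursion now says that $\bar k_j(P)=\bar k_j(P^-)+1$ if $j\in C$ and $\gamma_i=j-1$ for some $i\in[t,n]$, and that $\bar k_j(P)=\bar k_j(P^-)$ otherwise. The first case occurs exactly when $U_C$ raises a part with index in $[t,n]$ from $j-1$ to $j$. Hence
$$\bar k_j(P)=\#\{i\in[t,n]:(U_C\gamma)_i\ge j\}.$$
As $t$ ranges over $[n]$, these counts determine column $j$. So $\operatorname{cap}_nK_-(P)=\operatorname{key}(U_C\gamma)$. ∎

**Proof of Proposition 3(a).** The shapes agree by Lemma 7. That $K_-(P)$ is a key follows by induction on the largest entry $m$, using (b) with $n=m$, where the cap changes nothing. ∎

The proof of Theorem 1 is now complete.

## 4. A by-product: the Grothendieck-to-Lascoux expansion

Take $M=n$. By [FK], the Grothendieck polynomials are the coefficients of $A_n(x_n)\cdots A_2(x_2)A_1(x_1)$ in the basis $\{h_v\}$. The following identity is therefore the expansion conjectured by Reiner and Yong [RY] and first proved by Shimozono and Yu [SY].

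**Corollary 8.** *With the sum taken over all straight increasing tableaux with entries in $[n]$,*
$$A_n(x_n)\cdots A_2(x_2)A_1(x_1)=\sum_P\mathfrak L_{\operatorname{wt}(K_-(P))}\,h(P).$$

*Proof.* Take $\alpha=0$, and replace $A_a(x_i)$ by $A_{\max(a,i)}(x_i)$ in the definition of $F_a$. Then $F_1(\emptyset)$ is the left side, and still $F_{n+1}(T)=x^{\mu(T)}h(T)$.

Tableaux in $\mathcal T_{a+1}$ have at most $a$ rows, and the factors for rows $i>a$ are the same in $F_a$ and $F_{a+1}$. So Lemma 6, applied to the first $a$ rows, carries out the step from $a$ to $a+1$, with $U_C$ acting on the first $a$ parts only. All words used up to and including this step have letters less than $a$, so Lemma 4 applies as in §2.4. By Proposition 3(b), with both $n$ and $m$ there equal to $a$, this action of $U_C$ takes $\operatorname{wt}(K_-(T))$ to $\operatorname{wt}(K_-(T'))$. The induction of §2.4, started from the empty word, therefore gives the stated identity. ∎
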